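# Rainbows are extremal and typical: the complexity conjectures for $N_\infty$-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of a finite group is the largest size of a minimal generating set of one of its transfer systems. We prove the conjecture of Adamyk, Balchin, Barrero, Scheirer, Wisdom and Zapata Castro on the complexity of $C_{p^nq^m}$. We also prove their conjecture for squarefree cyclic groups and compute the complexity of every elementary abelian group. Finally, we count the homotopy types of $N_\infty$-operads for $(C_p)^n$ up to a factor $1+o(1)$ as $n\to\infty$. The proofs rest on Luo and Rognerud's encoding of transfer systems by sets of pairwise lifting arrows.

## 1. Introduction

Homotopy types of $N_\infty$-operads for a finite group $G$ correspond to $G$-transfer systems [BH, Ru, BBR]. For abelian $G$, a *transfer system* is a partial order $\to$ on the subgroup lattice $\operatorname{Sub}(G)$ that refines inclusion, and such that $K\to H$ and $M\le H$ imply $K\cap M\to M$. Write $\operatorname{Tr}(G)$ for the set of transfer systems.

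All minimal generating sets of a given transfer system have the same size [ABB, Corollary 2.14]. The largest such size is the *complexity* $\mathfrak c(G)$.

For abelian $G$ the lattice $\operatorname{Sub}(G)$ is graded, say of height $N$. Define the *level* of a pair $X<Y$ to be $\operatorname{rk}X+\operatorname{rk}Y-N$, and let $V_k$ be the set of pairs of level $k$. These sets are *rainbows* in the terminology of [ABB], and $\mathfrak c(G)\ge |V_k|$. For $C_{p^nq^m}$, with $p\ne q$ prime, the *simple rainbow* is $V_0$ if $n+m$ is odd and $V_{\pm1}$ if $n+m$ is even.

### Previous results

* One has $\mathfrak c(C_{p^n})=n$ and $\mathfrak c(C_{p^nq})=\lfloor 3n/2\rfloor+1$ [ABB]. Chakravarthy and Ghosh [CG] obtained the latter value for the dihedral groups $D_{p^n}$ with $p$ odd.
* For $n\ge m\ge2$, [ABB] gives lower bounds for $\mathfrak c(C_{p^nq^m})$. **Conjecture 7.5** there states that a simple rainbow is optimal unless $m=2$ and $n$ is even, in which case a set of size $|V_0|+2$ is optimal.
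* For squarefree cyclic groups, Luo and Rognerud [LR] gave a lower bound. It was improved in [ABB, Theorem C], where the improved bound is conjectured to be exact.
* The number $|\operatorname{Tr}(G)|$ is known for $C_{p^n}$ [BBR] and $(C_p)^2$ [Bao], and recursively for $C_{p^nq}$ and $D_{p^n}$ [BMO]. For abelian $G$ with $v$ pairs $X<Y$, one has $2^{\mathfrak c}\le|\operatorname{Tr}(G)|\le(1+v/\mathfrak c)^{\mathfrak c}$ [LR]. Further bounds appear in [BS].

### New results

**Theorem 1.** *Conjecture 7.5 of [ABB] is true. Explicitly, for $n\ge m\ge1$,*
$$
\mathfrak c(C_{p^nq^m})=\frac{(m+1)(m+2)(3n-m+3)}{12}-
\begin{cases}
\frac12\left(\lfloor m/2\rfloor+1\right)&\text{if $n+m$ is even and $m\neq2$},\\
0&\text{otherwise.}
\end{cases}
$$

For $t\ge1$ put $[j]=1+t+\dots+t^{j-1}$ and $[j]!=[1]\cdots[j]$, and define
$$
W_0(n,t)=\sum_{0\le 2i<n}\frac{[n]!}{[i]!\,[n-2i]!\,[i]!},\qquad
W_1(n,t)=\sum_{0\le 2i<n-1}\frac{[n]!}{[i+1]!\,[n-2i-1]!\,[i]!}.
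$$

**Theorem 2.** *Let $n\ge1$. For distinct primes $p_1,\dots,p_n$, the complexity of $C_{p_1\cdots p_n}$ is $W_1(n,1)$ if $n\in\{2,4,6\}$ and $W_0(n,1)$ otherwise, as conjectured in [ABB]. For every prime $p$,*
$$\mathfrak c((C_p)^n)=\max\{W_0(n,p),W_1(n,p)\}.$$

**Theorem 3.** *There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all primes $p$,*
$$
2^{W_0(n,p)}\le|\operatorname{Tr}((C_p)^n)|\le\left(1+2^{-p^{n/12}}\right)2^{W_0(n,p)}.
$$
*All but a fraction of at most $2^{-p^{n/12}}$ of these transfer systems are generated by a subset of $V_0$.*

We do not determine the complexity of non-squarefree cyclic groups with three or more prime factors.

## 2. The conflict graph

Let $L$ be a finite lattice. Order the pairs $(X,Y)$ with $X<Y$ componentwise. They are the vertices of the *conflict graph* $\Gamma(L)$. Two vertices $(X,Y)<(X',Y')$ are adjacent when $Y\not\le X'$, that is, when the first arrow fails to lift against the second. Incomparable vertices are not adjacent. Thus $\Gamma(L)$ is the complement of the elevating graph of [LR].

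Luo and Rognerud deduce the following from the semidistributivity of the lattice of transfer systems.

**Theorem** ([LR, Theorem 1.5 and Section 5]). *Sending a set $S$ to the transfer system it generates is a bijection from the independent sets of $\Gamma(L)$ to the transfer systems on $L$. The set $S$ gives the canonical join representation of its transfer system. In particular, it is a minimal generating set.*

Hence, for abelian $G$, the number $|\operatorname{Tr}(G)|$ counts the independent sets of $\Gamma(\operatorname{Sub}(G))$, and $\mathfrak c(G)$ is their largest size. Each $V_k$ is an antichain, so it is independent.

An independent set contains at most one vertex of any clique. We call the clique *met* or *missed* accordingly. We write $\mathbf 1(P)$ for the indicator of a statement $P$.

## 3. Proof of Theorem 1

We first cover the graph by cliques. This settles the case of odd $n+m$. For even $n+m$ it leaves an error term, which we cancel by showing that each unit of error forces a loss elsewhere in the cover.

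### 3.1 Coordinates and lower bounds

Identify the subgroup lattice with $\{-\frac n2,\dots,\frac n2\}\times\{-\frac m2,\dots,\frac m2\}$, with steps of size one. An interval $I=[a,b]$ of either factor has *length* $b-a$ and *radius* $\max(-a,b)$. Put $\rho(I)=a+b$. A *unit* is an interval of length one, and we write $a$ for the *point* $[a,a]$. Intervals are ordered by comparing both endpoints.

A vertex is now a pair $(I,J)$ of intervals, not both points. Its level is $\rho(I)+\rho(J)$. Adjacency takes the following form:

> Distinct vertices are adjacent if and only if they are comparable and their first components, or their second components, contain a common unit.

The maps $\nu(I,J)=(-I,-J)$ and $\tau(I,J)=(-J,-I)$ reverse the order and preserve adjacency. The map $\tau$ exchanges $n$ and $m$.

The intervals of radius $R$ form a chain
$$H_R:\quad [-R,-R]<[-R,1-R]<\dots<[-R,R]<[1-R,R]<\dots<[R,R],$$
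on which $\rho$ takes each integer value from $-2R$ to $2R$ once. A pair of points has level congruent to $n+m$ modulo 2, so no such pair has the level of a simple rainbow. A simple rainbow therefore has size
$$M(n,m)=\sum_{R,R'}\big(4\min(R,R')+1-\mathbf 1(R=R')\big),$$
where $R$ and $R'$ run over the radii occurring in the two factors. Set $M(n,-1)=0$. Shifting both radii by one gives
$$M(n-2,m-2)=\sum_{R,R'\ge1}\big(4\min(R,R')-3-\mathbf 1(R=R')\big).\tag{1}$$

In the difference of these sums, pairs with minimum $0$, $\frac12$, or at least $1$ contribute $1$, $3$, or $4$ respectively, and $1$ is subtracted from the total if $n+m$ is even. In each parity case this gives
$$M(n,m)-M(n-2,m-2)=nm+\left\lceil\tfrac{n+m}2\right\rceil=\left\lceil\tfrac{n(m+1)}2\right\rceil+\left\lceil\tfrac{m(n+1)}2\right\rceil.\tag{2}$$
Induction from $m=-1$ and $m=0$ yields, for $n\ge m$,
$$M(n,m)=\tfrac1{12}(m+1)(m+2)(3n-m+3)-\tfrac12\left(\lfloor m/2\rfloor+1\right)\mathbf 1(n+m\text{ even}).$$
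So we must show that the independence number is $M=M(n,m)$, except that it is $M+1$ when $m=2$ and $n$ is even.

The simple rainbow gives the lower bound $M$. In the exceptional case $|V_0|=M-1$, and we gain two vertices as follows (compare [ABB, Lemma 7.4]).

* Replace $([-1,0],[0,1])$ in $V_0$ by $([-1,0],1)$ and $(-1,[0,1])$.
* If $n\ge4$, also replace $([-2,0],1)$ by $([-2,-1],1)$.
* Make the $\nu$-images of these replacements.

No two new vertices share a unit in the same component, and all their neighbours in $V_0$ have been removed. The result is an independent set of size $M+1$.

### 3.2 A cover by cliques

Fix an independent set $S$. Call a vertex *thick* if both components have length at least two. Every other vertex lies in
$$\mathcal A=\{(I,J): I\text{ is a unit or }J\text{ is a point}\}$$
or in the set $\mathcal B$ defined with the components exchanged. The intersection $\mathcal A\cap\mathcal B$ consists of the pairs of units.

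**The sets $\mathcal A$ and $\mathcal B$.** For a unit $e=[x,x+1]$ of the first factor and a radius $R>0$ of the second, put
$$K_R(e)=\{([a,x+1],-R):a\le x\}\ \cup\ (\{e\}\times H_R)\ \cup\ \{([x,b],R):b\ge x+1\}.$$
This is a chain whose first components all contain $e$, so it is a clique. For fixed $R$, these $n$ cliques partition the vertices of $\mathcal A$ whose second component has radius $R$. Define $K'_R(e)$ in the same way with the components exchanged.

If $m$ is odd, this partitions $\mathcal A$ into $n(m+1)/2$ cliques.

If $m$ is even, use these cliques for $R\ge2$, and let $\mathcal A_0$ be the rest of $\mathcal A$. Consider the $3n$ cliques $K_1(e)$ and
$$\{([a,x+1],j):a\le x\}\cup\{(e,[j,j+1])\}\cup\{([x,b],j+1):b\ge x+1\},\qquad j\in\{-1,0\}.$$
They cover each vertex of $\mathcal A_0$ twice, except that the vertices $(e,[-1,1])$ are covered once. The latter vertices form a clique. If $\mu$ of the $3n$ cliques are missed, and $S$ contains $\pi\in\{0,1\}$ vertices $(e,[-1,1])$, then
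$$2|S\cap\mathcal A_0|=3n-\mu+\pi.\tag{3}$$

In both cases $|S\cap\mathcal A|\le\lceil n(m+1)/2\rceil$. Symmetrically, $|S\cap\mathcal B|\le\lceil m(n+1)/2\rceil$.

**Thick vertices.** For $R\ge1$, let $H_R^\circ$ consist of the $4R-3$ members of $H_R$ of length at least two. The thick vertices are partitioned into blocks $H_R^\circ\times H_{R'}^\circ$.

If $R\ne R'$, partition the block into *lines* by fixing the component of smaller radius. This gives $4\min(R,R')-3$ cliques.

The case $R=R'$ occurs only when $n+m$ is even. The block is then a union of $4R-3$ cliques $H_R^\circ\times\{J\}$. Suppose all are met, at vertices $(I_J,J)$. Consecutive intervals $J$ share a unit, so $I_J$ strictly decreases as $J$ increases. Hence $S$ contains both
$$\sigma_R=([-R,2-R],[R-2,R])\quad\text{and}\quad\nu\sigma_R.$$
When $n+m$ is even, call a radius $R$ with $1\le R\le m/2$ *full* if $\sigma_R,\nu\sigma_R\in S$. The block thus contains at most $4R-4+\mathbf 1(R\text{ is full})$ vertices of $S$.

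Let $f$ be the number of full radii, with $f=0$ when $n+m$ is odd. By (1) and (2),
$$|S|\le M+f.$$
This proves Theorem 1 when $n+m$ is odd or $m\le2$.

### 3.3 The loss in the cover

From now on $n+m$ is even and $n,m\ge3$. All named radii below are at most $\min(n,m)/2$, so each statement also holds after applying $\nu$ or $\tau$.

Let $\Delta$ be the sum of the following nonnegative integers:

* the number of missed lines;
* the number of missed cliques $K_R(e)$ and $K'_R(e)$, over all radii other than $0$ and $1$;
* the number of pairs of units in $S$;
* when $n,m$ are even, $\delta=3n/2-|S\cap\mathcal A_0|$ and its counterpart $\delta'$ for $\mathcal B$.

The count in §3.2 gives $|S|\le M+f-\Delta$. Since $\Delta$ is an integer, it suffices to prove
$$\Delta>f-1.\tag{4}$$

For $R>0$ define
$$e_R=[-R,1-R],\qquad z_R=(e_R,[R-1,R]),\qquad w_R=(e_R,R).$$
For $R\ge\frac32$ define
$$y_R=([-R,3-R],[R-2,R-1]),\qquad s_R=([-R,2-R],R-1).$$
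The map $\tau$ fixes $\sigma_R$ and $z_R$.

We now divide part of $\Delta$ among the radii.

**Corner losses.** For $R\ne1$, let $\kappa_R^+$ be $\mathbf 1(z_R\in S)$ plus the number of missed cliques among $K_R(e_R)$ and its $\tau$-image $K'_R(-e_R)$. Put $\kappa_1^+=\mathbf 1(z_1\in S)$. Define $\kappa_R^-$ using the $\nu$-images, and put $\kappa_R=\kappa_R^++\kappa_R^-$.

**Losses between consecutive radii.** Let $R\ge\frac32$. To each $J\in H_{R-1}$ of positive length associate a clique, called an *$R$-row*. It is $K'_R(J)$ if $J$ is a unit, and the line $H_R^\circ\times\{J\}$ otherwise. Order the rows by $J$. Only the first and last come from units.

For $R\ne2$, let $\ell_R$ count the missed cliques among the $R$-rows and $K_{R-1}(\pm e_R)$. Let $\ell_2$ be $\delta$ plus the number of missed $2$-rows. Define $\ell'_R$ with the components exchanged, and put
$$\Delta_R=\ell_R+\ell'_R+\tfrac12(\kappa_R+\kappa_{R-1}).$$

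The quantities $\kappa_R^\pm$, $\ell_R$ and $\ell'_R$ count distinct contributions to $\Delta$. The only exception is that $\kappa_{1/2}^+$ and $\kappa_{1/2}^-$ count the same ones, and these have weight $\frac12$ each in $\sum_R\Delta_R$. Therefore
$$\Delta\ \ge\ \sum_{R\ge3/2}\Delta_R+\begin{cases}\kappa_1/2&n,m\text{ even},\\0&n,m\text{ odd}.\end{cases}\tag{5}$$

### 3.4 Forced vertices

We repeatedly use one observation. Suppose the first component of $v\in S$ contains $e$. If $x\in K_R(e)$ and $x<v$, then neither $x$ nor any earlier member of that chain lies in $S$. The analogous statements hold for $x>v$ and for $K'_R(e)$.

**Lemma 4.** *In parts (b)–(d), let $R\ge\frac32$.*

*(a) If $R$ is full, then $S\cap K_R(e_R)\subseteq\{z_R,w_R\}$.*

*(b) If $R$ is full and all $R$-rows are met, then $y_R,\nu y_R\in S$.*

*(c) If $w_R,y_R\in S$, then $S\cap K_{R-1}(e_R)\subseteq\{s_R\}$.*

*(d) Suppose $s_R\in S$. Suppose also that $\tau y_R\in S$ if $R\ge2$, and that $\nu s_R\in S$ if $R=\frac32$. Then $S\cap K_{R-1}(e_{R-1})\subseteq\{z_{R-1}\}$.*

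*Proof.* Predecessors and successors are taken in the chain under discussion.

(a) The vertices $z_R<w_R$ are consecutive. The predecessor $(e_R,[R-2,R])$ of $z_R$ is below $\sigma_R$. The successor $([-R,2-R],R)$ of $w_R$ is above $\sigma_R$.

(b) The last row is $K'_R([R-2,R-1])$. It contains $y_R$, whose predecessor is below $\sigma_R$. So it is met at a vertex $\ge y_R$. By symmetry the first row is met at a vertex $\le\nu y_R$.

Let $I_J\in H_R$ be the first component of the vertex of $S$ in row $J$. The second component of that vertex contains $J$. It equals $J$, except that it may be smaller in the order in the first row and larger in the last row. Consecutive intervals $J<J'$ share a unit, so independence forces $I_J>I_{J'}$.

Thus $\rho(I_J)+\rho(J)$ is nonincreasing in $J$. Since $y_R$ has level zero, this quantity is at most $0$ in the first row and at least $0$ in the last. It is therefore always zero, so the last and first rows are met at $y_R$ and $\nu y_R$.

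(c) The predecessor $(e_R,R-1)$ of $s_R$ is below $w_R$. Its successor $([-R,3-R],R-1)$ is above $y_R$.

(d) The successor $w_{R-1}$ of $z_{R-1}$ is above $s_R$. If $R\ge2$, the predecessor $(e_{R-1},[R-3,R-1])$ is below $\tau y_R=(e_{R-1},[R-3,R])$. If $R=\frac32$, the predecessor $(e_{1/2},-\frac12)$ is below $\nu s_R=([-\frac12,\frac32],-\frac12)$. ∎

**Lemma 5.** *If $R\ge\frac52$ is full, then $\Delta_R\ge1$. If $\frac32$ is full, then $\Delta_{3/2}>0$.*

*Proof.* We may assume $\ell_R=\ell'_R=0$. By Lemma 4(b), $S$ contains $y_R$, $\tau y_R$ and their $\nu$-images. If $\kappa_R^+=0$, then (a) gives $w_R\in S$, and (c) gives $s_R\in S$.

For $R\ge\frac52$, part (d) then gives $\kappa_{R-1}^+\ge1$. Hence $\kappa_R^++\kappa_{R-1}^+\ge1$ in any case. The same holds with minus signs, so $\Delta_R\ge1$.

If $\Delta_{3/2}=0$, we obtain both $s_{3/2}\in S$ and $\nu s_{3/2}\in S$. Then (d) gives $\kappa_{1/2}^+\ge1$, a contradiction. ∎

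Together with (5), this proves (4) when $n$ and $m$ are odd.

### 3.5 The two smallest radii in the even case

Let $n,m\ge4$ be even, and put
$$\Lambda=\Delta_2+\tfrac12\kappa_1=\ell_2+\ell'_2+\tfrac12\kappa_2+\kappa_1.$$
By (5) and Lemma 5, it remains to prove that $\Lambda>0$ if one of the radii $1,2$ is full, and that $\Lambda>1$ if both are.

**Lemma 6.** *Suppose $\ell_2=0$. If $1$ is full, or if $2$ is full and $\ell'_2=0$, then every $K_1(e)$ is met.*

*Proof.* Since $\delta=0$, equation (3) gives $\mu=\pi$. Every vertex $(e,[-1,1])$ is adjacent to $\sigma_1=([-1,1],[-1,1])$. It is also adjacent to one of
$$\tau y_2=([-1,0],[-1,2]),\qquad \nu\tau y_2=([0,1],[-2,1]).$$
In the first case $\sigma_1\in S$. In the second case both displayed vertices lie in $S$ by Lemma 4(b). Either way $\pi=0$, so $\mu=0$. ∎

**Lemma 7.** *If $1$ is full and $\ell_2=\ell'_2=0$, then $\Lambda\ge2$.*

*Proof.* We show that $z_1\notin S$ implies $\kappa_2^+=2$. This gives $\kappa_1^++\frac12\kappa_2^+\ge1$, and adding the $\nu$-image of this inequality proves the lemma.

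Assume $z_1\notin S$. By Lemmas 4(a) and 6, $S$ contains $w_1=([-1,0],1)$ and $\tau w_1=(-1,[0,1])$. We examine four cliques in turn. The first three are met, by hypothesis and Lemma 6.

1. In the row $H_2^\circ\times\{[-1,1]\}$, every vertex except $v=([-2,2],[-1,1])$ is adjacent to $\sigma_1$. So $v\in S$.

2. In the row $K'_2([0,1])$, the vertices after $y_2=([-2,1],[0,1])$ are adjacent to $v$. The predecessor $([-2,0],[0,1])$ of $y_2$ is adjacent to $w_1$. All earlier vertices are adjacent to $\tau w_1$. So $y_2\in S$.

3. In $K_1(e_2)$, the vertices before $u=([-2,-1],1)$ are adjacent to $y_2$. The successor $s_2=([-2,0],1)$ of $u$ is adjacent to $w_1$. All later vertices are adjacent to $y_2$. So $u\in S$, and by symmetry $\tau u=(-1,[1,2])\in S$.

4. In $K_2(e_2)$, the vertices $(e_2,[a,2])$ with $-2\le a\le1$ are adjacent to $\tau u$. All the others are adjacent to $u$. So this clique is missed, and by symmetry so is its $\tau$-image.

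Hence $\kappa_2^+=2$. ∎

We now finish the proof.

*Suppose $1$ is full.* Then $\Lambda\ge1$ by Lemma 7.

*Suppose $2$ is full and $\Lambda=0$.* Lemma 4(a),(b) gives $w_2,y_2,\tau y_2\in S$. Every $K_1(e)$ is met, by Lemma 6. Lemma 4(c) gives $s_2\in S$, and then Lemma 4(d) gives $z_1\in S$. This contradicts $\kappa_1=0$.

*Suppose both are full and $\Lambda\le1$.* By Lemma 7, $\ell_2+\ell'_2=1$ and $\kappa_1=\kappa_2=0$. By symmetry assume $\ell_2=0$. Every $K_1(e)$ is met, by Lemma 6. Lemma 4(a),(b) gives $w_1,w_2,y_2\in S$, and Lemma 4(c) gives $s_2\in S$. But $s_2$ is adjacent to $w_1$, a contradiction.

This proves (4), and with it Theorem 1. ∎

## 4. Proof of Theorem 2

Let $L$ be the Boolean lattice of rank $n$, with $t=1$, or the lattice of subspaces of $\mathbb F_p^n$, with $t=p$. The *type* of a vertex $(X,Y)$ is
$$(a,b,c)=(\operatorname{rk}X,\ \operatorname{rk}Y-\operatorname{rk}X,\ n-\operatorname{rk}Y),\qquad b\ge1.$$
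Its level is $a-c$. There are
$$N(a,b,c)=\frac{[n]!}{[a]!\,[b]!\,[c]!}$$
vertices of this type, and they form one orbit of $S_n$ or $GL_n(\mathbb F_p)$. In particular $|V_0|=W_0(n,t)$ and $|V_1|=W_1(n,t)$.

Take an ordered basis $v_1,\dots,v_n$, or an ordering of the ground set when $t=1$. For $0\le i<j\le n$ put
$$x_{ij}=\big(\langle v_1,\dots,v_i\rangle,\ \langle v_1,\dots,v_{j-1},v_n\rangle\big).\tag{6}$$
The element $v_n$ lies in every second component and in no first component. So distinct vertices $x_{ij}$ and $x_{i'j'}$ are adjacent whenever $i\le i'$ and $j\le j'$.

Independent sets need not be antichains. Nevertheless, a variant of Lubell's random chain argument [Lu] applies to them.

**Proposition 8.** *Every independent set $S$ satisfies*
$$\sum_{|k|<n}\frac{|S\cap V_k|}{|V_k|}\le1.$$

*Proof.* Let $\beta_k$ be the middle entry of the type of a uniformly random vertex of $V_k$. We claim that $\beta_k$ is stochastically at most $\beta_{k'}+1$ whenever $|k-k'|=1$.

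Let $(a,b-1,c)$ be a type of level $k'$. The number of vertices of level $k$ with middle entry $b$, divided by $N(a,b-1,c)$, equals $[a]/[b]$ if $k=k'-1$ and $[c]/[b]$ if $k=k'+1$. When $b$ increases by two, both $a$ and $c$ decrease by one, so this ratio decreases. Moreover, the only value that $\beta_k$ might take and $\beta_{k'}+1$ cannot is the smallest value, $1$. Hence
$$\Pr(\beta_k=b)-\Pr(\beta_{k'}+1=b)$$
changes sign at most once as $b$ increases, from positive to negative. This proves the claim.

Now realise all the $\beta_k$ as quantiles of a single uniform random variable on $[0,1]$. Applying the claim in both directions gives $|\beta_k-\beta_{k+1}|\le1$. Therefore
$$i_k=\tfrac12(n+k-\beta_k)\quad\text{and}\quad j_k=\tfrac12(n+k+\beta_k)$$
are nondecreasing in $k$.

Independently choose a uniformly random ordered basis. The vertices $x_{i_kj_k}$ form a clique, and each is uniformly distributed on its level $V_k$. The sum in the proposition is the expected number of vertices of $S$ in this clique. ∎

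Thus the independence number is $\max_k|V_k|$. We have $|V_{-k}|=|V_k|$. For $k\ge2$, the injection $(a,b,c)\mapsto(a-1,b,c+1)$ from types of level $k$ to types of level $k-2$ multiplies $N$ by $[a]/[c+1]\ge1$. So the maximum is $\max(W_0,W_1)$.

For $t=1$ it remains to compare these two numbers. The change at $n=8$ was found in [ABB], and we include a short verification.

Let $r_n$ be the constant coefficient of $(x^{-1}+1+x)^n$ minus its coefficient of $x$. These are the Riordan numbers [Be; OEIS A005043]. They satisfy $r_0=1$, $r_1=0$ and
$$(n+1)r_n=(n-1)(2r_{n-1}+3r_{n-2}).$$
For odd $n$ we have $W_0-W_1\ge r_n\ge0$. For even $n$ we have $W_0-W_1=r_n-\binom n{n/2}$, which equals $-1,-3,-5,21$ for $n=2,4,6,8$.

The recurrence gives $r_n\ge r_{n-1}$ for $n\ge3$, and then $r_n\ge4r_{n-2}$ for $n\ge9$. Since $\binom n{n/2}\le4\binom{n-2}{n/2-1}$, the difference is positive for all even $n\ge8$. ∎

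## 5. Proof of Theorem 3

Keep the notation of Section 4, with $t=p$. Throughout, $n$ exceeds a sufficiently large absolute constant. Put
$$\varepsilon=\frac1{7p},\qquad D=p^{n/4-1}.$$

We show that few independent sets outside $V_0$ have a given number of neighbours in $V_0$. This follows the container strategy of Kleitman and Winston [KW] and of Sapozhenko. See [JPS] for its use in counting antichains.

Call a vertex $(X,Y)$ *central* if $\dim X<n/2<\dim Y$, that is, if $a,c<n/2$. Distinct comparable central vertices are adjacent. Let $P_k$ be the set of central vertices of level $k$, so that $P_0=V_0$.

For $k\ge1$ and $U\subseteq P_k$, let $\partial U$ be the set of vertices of level $k-1$ lying below a member of $U$. Their types satisfy $c\le a<n/2$, so $\partial U\subseteq P_{k-1}$.

### 5.1 Expansion

**Lemma 9.** *For $k\ge1$ there are weights $\omega(x,y)\in[0,1/D]$ on $P_k\times P_{k-1}$, vanishing unless $y<x$, such that*
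$$\sum_y\omega(x,y)=1\quad\text{for all }x,\qquad\sum_x\omega(x,y)\le1-\varepsilon\quad\text{for all }y.$$
*In particular, $|\partial U|\ge\max(|U|,D)$ for every nonempty $U\subseteq P_k$.*

*Proof.* For $x$ of type $(a,b,c)$, put
$$r=r(a,b,c)=\frac{[a]}{[b+1]}+\mathbf 1(b\ge2)\frac{[b]}{[c+1]}.$$
There are $[a]$ vertices of type $(a-1,b+1,c)$ below $x$. Give each the weight $1/([b+1]r)$. If $b\ge2$, there are also $[b]$ vertices of type $(a,b-1,c+1)$ below $x$. Give each the weight $1/([c+1]r)$. These weights sum to one.

Now let $y\in P_{k-1}$ have type $(a,b,c)$, so $a\ge c$. Above it lie $[b]$ vertices of type $(a+1,b-1,c)$ and $[c]$ of type $(a,b+1,c-1)$, when those types exist. So the total weight at $y$ is at most
$$\frac1{r(a+1,b-1,c)}+\frac1{r(a,b+1,c-1)},\tag{7}$$
where terms for nonexistent types are omitted.

We have $[i]/[j]\ge p^{i-j}$ for $i\ge j\ge1$. Hence, if $b\le a-4$ or $b\ge c+4$, the denominators in (7) are at least $p^2$, and (7) is at most $\frac12$.

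Otherwise $a,b,c\ge n/3-6$. Using $a\ge c$ and $[i]/[j]\ge(1-p^{-i})p^{i-j}$, we bound (7) by $\varphi(b-c)/(1-p^{7-n/3})$, where
$$\varphi(u)=\frac1{p^{1-u}+p^{u-2}}+\frac1{p^{1+u}+p^{-u-2}}.$$
This function is even, and
$$\varphi(0)\le\tfrac89,\qquad \varphi(1),\varphi(2)\le\tfrac p{p+1}+\tfrac1{p^2}\le1-\tfrac1{6p},\qquad\varphi(u)\le\tfrac9{16}\ \text{ for }u\ge3.$$
So (7) is at most $1-\varepsilon$ for large $n$.

For every $x\in P_k$, the reciprocal of its value of $r$ occurs in (7) for some $y$. Thus $r\ge1$. The two kinds of weight at $x$ are therefore at most $1/\max([a],[b+1])$ and $1/\max([b],[c+1])$. Centrality gives $a+b>n/2$ and $b+c>n/2$, so both bounds are at most $1/D$. ∎

**Lemma 10.** *A set $T$ of noncentral vertices has at least $p^{n/10}|T|/(16n^2)$ neighbours in $V_0$.*

*Proof.* Some type $(a,b,c)$ contains at least $|T|/n^2$ members of $T$. The duality $(X,Y)\mapsto(Y^\perp,X^\perp)$ preserves adjacency and exchanges $a$ and $c$. So we may assume $a\ge n/2>c$.

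Let $h$ be an integer with $c\le h<n/2$. By (6), there is an edge between the types $(a,b,c)$ and $(h,n-2h,h)$. Both types are orbits, so the bipartite graph between them is biregular. It therefore suffices to find such an $h$ with
$$N(h,n-2h,h)\ge \tfrac1{16}p^{n/10}N(a,b,c).$$

Put $E(a,b,c)=ab+bc+ca$. The Gaussian binomial $[i+j]!/([i]![j]!)$ lies between $p^{ij}$ and $4p^{ij}$, so $p^E\le N\le16p^E$. We need to increase $E$ by at least $n/10$.

If $c\ge0.3n$, take $h=c$. Then $b\le0.2n$, and the increase is $(a-c)(c-b)\ge n/10$.

If $c<0.3n$, take $h=\lfloor n/3\rfloor$. Then $E(a,b,c)\le5n^2/16$, while $E(h,n-2h,h)\ge n^2/3-2$. ∎

### 5.2 Containers

**Lemma 11.** *Let $Q\subseteq\bigcup_{k\ge1}P_k$ be independent, with $g$ neighbours in $V_0$. There is a set $F\subseteq\bigcup_{k\ge1}P_k$ with $|F|\le2ng/(\varepsilon D)$ such that $Q$ lies in a set that is determined by $F$ alone and has size at most $(1-\varepsilon/2)g$.*

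*Proof.* For $Z\subseteq P_k$, define
$$Z^*=\Big\{x\in P_k:\sum_{y\in\partial Z}\omega(x,y)>1-\varepsilon/2\Big\}.$$
Lemma 9 gives $(1-\varepsilon/2)|Z^*|\le(1-\varepsilon)|\partial Z|$. Hence
$$|Z^*|\le(1-\varepsilon/2)|\partial Z|.\tag{8}$$

Put $U_n=\varnothing$ and $U_k=(Q\cap P_k)\cup\partial U_{k+1}$ for $0\le k<n$. Every member of $U_0$ is a neighbour of $Q$. By Lemma 9,
$$|U_k|\le|\partial U_k|\le|U_{k-1}|\le g\qquad(k\ge1).$$

For each $k\ge1$, build $F_k\subseteq U_k$ by starting from the empty set and adding a member of $U_k\setminus F_k^*$ for as long as one exists. Each addition enlarges $\partial F_k$ by at least $\varepsilon D/2$. At the end, $U_k\subseteq F_k^*$ and $|F_k|\le2g/(\varepsilon D)$. Let $F=\bigcup_kF_k$.

The set $Q$ is independent and central, so it is an antichain. Therefore
$$Q\subseteq\bigcup_{k\ge1}\big(F_k^*\setminus\partial F_{k+1}\big).$$
Since $\partial F_{k+1}\subseteq U_k\subseteq F_k^*$, the right side has size
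$$|F_1^*|+\sum_{k\ge2}\big(|F_k^*|-|\partial F_k|\big).$$
By (8), this is at most $(1-\varepsilon/2)g$. ∎

### 5.3 The count

Let $S$ be a nonempty independent set disjoint from $V_0$, with exactly $g$ neighbours in $V_0$. Lemmas 9 and 10, together with duality, give $g\ge p^{n/11}$.

Split $S$ into its noncentral part $T$ and its central parts $Q_+$ and $Q_-$ of positive and negative level. The sets $Q_+$ and $Q_-$ have no common neighbour in $V_0$. Indeed, a common neighbour would make a member of $Q_-$ comparable, and hence adjacent, to a member of $Q_+$.

Apply Lemma 11 to $Q_+$ and its dual to $Q_-$, obtaining $F_+$ and $F_-$. By Lemma 10, the set $Z=T\cup F_+\cup F_-$ has size at most $\gamma g$, where
$$\gamma=16n^2p^{-n/10}+\frac{2n}{\varepsilon D}.$$
The three parts of $Z$ can be recovered from the types of its members. So $Z$ determines $T$, together with a set of size at most $(1-\varepsilon/2)g$ containing $Q_+\cup Q_-$.

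The graph has fewer than $p^{n^2}$ vertices, so there are at most $p^{n^2\gamma g}$ choices for $Z$. For large $n$, uniformly in $p\ge2$, we have $n^2\gamma\log_2p\le\varepsilon/4$. Hence at most $2^{(1-\varepsilon/4)g}$ sets $S$ have the given value of $g$.

Each such $S$ extends to exactly $2^{|V_0|-g}$ independent sets by adding vertices of $V_0$. The number of independent sets not contained in $V_0$ is therefore at most
$$2^{|V_0|}\sum_{g\ge p^{n/11}}2^{-\varepsilon g/4}\ \le\ 2^{|V_0|}\cdot\frac8\varepsilon\cdot2^{-\varepsilon p^{n/11}/4}\ \le\ 2^{|V_0|}\cdot2^{-p^{n/12}}.$$
All $2^{|V_0|}$ subsets of $V_0$ are independent. The bijection of Section 2 now gives Theorem 3. ∎
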